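\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Mcal}{\mathcal{M}}

\title{Optimal bounds for the representation of squares by monic quadratic polynomials over $p$-adic meromorphic functions and function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a monic quadratic polynomial with $p$-adic meromorphic coefficients which takes square values at seven constants is a square or has constant coefficients. For entire coefficients six values suffice. Explicit examples show that both numbers are optimal. We also determine the optimal number for function fields of characteristic zero and genus at most $g$, for every $g$ other than $4$ and $16$; in these two cases we determine it up to one. This number grows like $2\log_2 g$, whereas the earlier bounds are linear in $g$.
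\end{abstract}

\tableofcontents

\section{Introduction}

B\"uchi asked whether every long enough sequence of integer squares with second difference $2$ consists of consecutive squares. His aim was to extend the negative solution of Hilbert's Tenth Problem to systems of diagonal quadratic equations (see the survey \cite{Survey}). A solution over the integers has been announced by Xiao \cite{Xiao}.

A sequence has second difference $2$ exactly when it lists the values of a monic quadratic polynomial at consecutive integers. For rings of functions one is thus led to the following stronger question, where the points of evaluation are arbitrary.

\begin{problem}\label{Prob}
Let $B$ be a ring of functions with field of constants $F$. Call a monic polynomial $P\in B[X]$ of degree two \emph{trivial} if it has constant coefficients or is a square in $B[X]$. What is the least $M$ such that $P$ is trivial whenever $P(a)$ is a square in $B$ for $M$ distinct values of $a\in F$?
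\end{problem}

Vojta \cite{Vojta} solved B\"uchi's problem for complex meromorphic functions and for function fields of characteristic zero, by means of a symmetric differential on certain surfaces. Pheidas and Vidaux \cite{PV} introduced a more elementary differential method. Using these two methods, Pasten \cite{Pasten} proved that in Problem \ref{Prob} one has $M\le 35$ for $p$-adic meromorphic functions, and $M\le\max\{8,4(g+1)\}$ for function fields of genus $g$. Extensions to higher powers were obtained by An and Wang \cite{AW}, An, Huang and Wang \cite{AHW}, Shlapentokh and Vidaux \cite{SV}, Pasten \cite{Pasten2} and Garcia-Fritz \cite{GF}. We are not aware of an earlier determination of the optimal $p$-adic constants, nor of a bound for function fields which is sublinear in $g$.

In this work we solve Problem \ref{Prob} for $p$-adic meromorphic and entire functions and, apart from two values of $g$, for the class of function fields of genus at most $g$.

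The differential expression that we use is not new. It is a homogeneous version of the function $\Delta$ of \cite{Pasten}, and after removing its forced factors it becomes Vojta's differential. In particular, the upper bound $7$ for \emph{rational} functions is implicit in \cite{Vojta} and \cite{Pasten}. What we add is a sharp growth estimate in the $p$-adic case, the extremal examples, and exponential lower bounds for the degree of curves on Vojta's surfaces. For the last point we combine the Hodge Index Theorem with test functions of the kind used in Delsarte's linear programming method \cite{Delsarte}.

\section{Main results}

\subsection{Representation of squares in the field of $p$-adic meromorphic functions}

Write $\Acal_p$ and $\Mcal_p$ for the entire and the meromorphic functions on $\C_p$, in the variable $z$. Everything below remains valid over any complete algebraically closed field of characteristic zero with a non-trivial non-Archimedean absolute value.

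\begin{theorem}\label{RepMer}
Let $P\in\Mcal_p[X]$ be monic of degree two. Assume one of the following:
\begin{enumerate}
\item $P(a)$ is a square in $\Mcal_p$ for at least $7$ values of $a\in\C_p$;
\item $P\in\Acal_p[X]$, and $P(a)$ is a square in $\Acal_p$ for at least $6$ values of $a\in\C_p$.
\end{enumerate}
Then $P$ is trivial.
\end{theorem}

Neither number can be lowered, for any $p$.

\begin{theorem}\label{Sharp}
There is a non-trivial monic quadratic polynomial over $\Q(z)$ whose values at six algebraic numbers are squares in $\overline{\Q}(z)$. There is one over $\Q[z]$ whose values at five algebraic numbers are squares in $\overline{\Q}[z]$.
\end{theorem}

Both theorems are proved in Section \ref{SecMer}. Evaluating at consecutive integers we get the following.

\begin{corollary}\label{Buchi}
Let $x_1,\dots,x_M$ be functions, not all constant, whose squares have constant second difference $2$. If they lie in $\Mcal_p$ and $M\ge7$, or in $\Acal_p$ and $M\ge6$, then there is an $x$ in the same ring with $x_n^2=(x+n)^2$ for all $n$.
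\end{corollary}

The points in Theorem \ref{Sharp} are not consecutive integers, and we do not claim that Corollary \ref{Buchi} is optimal.

\subsection{Representation of squares in function fields}

Let $F$ be an algebraically closed field of characteristic zero. Let $M(g)$ be the least $M$ which has the property of Problem \ref{Prob} for all function fields of curves over $F$ of genus at most $g$. For $m\ge4$ define
$$
g_m=1+2^{m-3}(m-4),\qquad\text{so that}\qquad (g_4,g_5,g_6,\dots)=(1,5,17,49,129,\dots).
$$

\begin{theorem}\label{RepFun}
We have $M(0)=7$. If $g_m\le g<g_{m+1}$ and $g\ne4,16$, then
$$
M(g)=2m.
$$
Moreover, $M(4)\in\{8,9\}$ and $M(16)\in\{10,11\}$. In particular, $M(g)\sim 2\log_2g$.
\end{theorem}

The proof occupies Sections \ref{SecGeo}--\ref{SecFun}. We have not been able to decide the cases $g=4,16$. By extension of constants, the upper bounds hold for geometrically irreducible curves over any field of characteristic zero.

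\section{Some results in $p$-adic analysis}

For $h=\sum c_kz^k\in\Acal_p$ and $r>0$ put $|h|_r=\max_k|c_k|_pr^k$. This is a multiplicative ultrametric norm, non-decreasing in $r$. Comparing coefficients gives the Logarithmic Derivative Lemma
\begin{equation}\label{LDL}
|h'|_r\le |h|_r/r .
\end{equation}

We will use two standard consequences of the factorization of entire functions according to their zeros (see \cite{Cherry}). First, a meromorphic function without poles is entire. Second, any $f_1,\dots,f_n\in\Mcal_p$ can be written as $f_i=h_i/h_0$, where $h_0,\dots,h_n$ are entire and have no zero common to all of them.

We also need the following theorem of Berkovich \cite[Theorem 4.5.1]{Berkovich}.

\begin{theorem}\label{Berk}
An analytic map from the affine line over $\C_p$ to a smooth projective curve of positive genus is constant.
\end{theorem}

\section{Proof of Theorems \ref{RepMer} and \ref{Sharp} (Meromorphic Functions)}\label{SecMer}

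\subsection{A resultant}

Let $Q=AX^2+BX+C$ have coefficients in a ring of functions with a derivation. We regard $Q$ as a binary quadratic form and put $Q(\infty)=A$. The resultant of $Q$ and $Q'=A'X^2+B'X+C'$ is
$$
R(Q)=(AC'-A'C)^2-(AB'-A'B)(BC'-B'C).
$$
For functions $u,x,y$ we have
\begin{equation}\label{roots}
R(uQ)=u^4R(Q),\qquad R\big((X-x)(X-y)\big)=-(x-y)^2x'y'.
\end{equation}

\begin{lemma}\label{degenerate}
Let $P$ be a non-trivial monic quadratic polynomial over $\Mcal_p$, or over a function field as in Theorem \ref{RepFun}. If $R(P)=0$, then $P=(X-c)(X-y)$ with $c$ constant and $y$ a non-constant element of the field.
\end{lemma}
\begin{proof}
Extend the derivation to a splitting field. The roots of $P$ are distinct, so by \eqref{roots} one of them has derivative zero. Differentiating its minimal polynomial shows that it is algebraic over the constants, hence constant. The other root is not constant because $P$ is non-trivial.
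\end{proof}

Suppose now that $Q(a_i)=h_i^2$ for at least three distinct constant points $a_i\in\Pro^1$. By interpolation,
\begin{equation}\label{three}
\text{$A,B,C$ are linear combinations, with constant coefficients, of any three of the $h_i^2$.}
\end{equation}
Given $i\ne j$, a constant linear substitution transforms $Q$ into a form with coefficients $h_i^2,\,b,\,h_j^2$, where $b=b_{ij}$ is a constant linear combination of $A,B,C$. Such a substitution multiplies the resultant by a non-zero constant. Hence, for some constant $c_{ij}\neq0$,
\begin{equation}\label{key}
R(Q)=c_{ij}\,h_ih_j\Big(4h_ih_j(h_ih_j'-h_i'h_j)^2+(h_ib'-2h_i'b)(h_jb'-2h_j'b)\Big).
\end{equation}

\begin{lemma}\label{divides}
Suppose that the $h_i$ are non-zero, are regular at a given point, and do not all vanish there. If derivatives are taken with respect to a local parameter, then $R(Q)/\prod_i h_i$ is regular at that point.
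\end{lemma}
\begin{proof}
By \eqref{three}, at most two of the $h_i$ vanish at the point. Apply \eqref{key} to a pair of indices which includes theirs.
\end{proof}

\subsection{Proof of Theorem \ref{RepMer}}

Let $n=7$ in the first case and $n=6$ in the second. Let $a_1,\dots,a_n$ be distinct constants at which $P$ is a square. Write $P(a_i)=(h_i/h_0)^2$ with $h_0,\dots,h_n$ entire and without common zero, taking $h_0=1$ in the second case. Put $Q=h_0^2P$ and $a_0=\infty$, so that $Q(a_i)=h_i^2$ for $0\le i\le n$.

We claim that $R(Q)=0$. If some $h_i$ is the zero function, this follows from \eqref{key}. Otherwise
$$
W=\frac{R(Q)}{h_0h_1\cdots h_n}
$$
is entire by Lemma \ref{divides}. Fix $r>0$, put $\mu=\max_l|h_l|_r$, and let $i\ne j$ be indices giving the two smallest values of $|h_l|_r$. There are finitely many choices of indices, so the implied constants below do not depend on $r$.

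For $l\ne i,j$, statement \eqref{three} applied to $h_i,h_j,h_l$ gives $\mu\ll|h_l|_r$. It also gives $|b_{ij}|_r\ll\mu^2$. From \eqref{key} and \eqref{LDL} we get
$$
|R(Q)|_r\ll r^{-2}\,|h_i|_r^2\,|h_j|_r^2\,\mu^4 .
$$
There are $n-1$ indices other than $i$ and $j$, therefore
$$
|W|_r\ll r^{-2}\,|h_i|_r\,|h_j|_r\,\mu^{5-n}.
$$
In the first case $|h_i|_r|h_j|_r\le\mu^2$. In the second case the smallest norm is at most $|h_0|_r=1$, so $|h_i|_r|h_j|_r\le\mu$. In both cases $|W|_r\ll r^{-2}$. As $|W|_r$ is non-decreasing, $W=0$ and the claim follows.

Thus $R(P)=0$. If $P$ is non-trivial, then $P=(X-c)(X-y)$ as in Lemma \ref{degenerate}. We may assume $a_1,a_2,a_3\ne c$. Then $(y-a_1)(y-a_2)(y-a_3)$ is a square in $\Mcal_p$, which gives a non-constant analytic map to an elliptic curve. This contradicts Theorem \ref{Berk}. \qed

\subsection{Proof of Theorem \ref{Sharp}}

\emph{Six values.} Put $t=(z^2+z^{-2})/2$. Then $t\pm1=(z\pm z^{-1})^2/2$ are squares in $\overline{\Q}(z)$. Consider
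$$
P=X^2-1+\frac{2(tX+1)}{t^2-1}.
$$
Its discriminant $4(t^4-3t^2+3)/(t^2-1)^2$ is not constant, so $P$ is non-trivial. We have $P(1)=2/(t-1)$ and $P(-1)=-2/(t+1)$. For each of the four distinct roots $a$ of $a^4-3a^2+3$ we have $a\ne\pm1$ and
$$
P(a)=\frac{\big((a^2-1)t+a\big)^2}{(a^2-1)(t^2-1)}.
$$
These six values are squares in $\overline{\Q}(z)$.

\medskip\noindent\emph{Five values.} Put $t=z^2+8$, $\kappa=5531904$, and
\begin{align*}
U&=4t^6-60t^4+6400t^3+13500t^2-48000t,\\
V&=8(t-8)(t^2+4t+9)^2=8t^5-240t^3-1600t^2-3960t-5184,\\
P&=X^2-\kappa^{-1}\big((5U+9V-411156)X+V\big).
\end{align*}
The discriminant of $P$ has degree $12$ in $t$, so $P$ is non-trivial. The value $P(0)=-V/\kappa$ is a square in $\overline{\Q}[z]$.

The polynomial $\Phi(u)=u^4-30u^2+1600u-2655$ is Eisenstein at $5$, so it has four distinct irrational roots. Set
$$
w=u^3-45u+1600,\qquad q=2t^3+2ut^2-(u^2+15)t+w.
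$$
Expanding, we find
\begin{align*}
q^2&=U+uV+w^2+5184u+(5t^2-2ut)\Phi(u),\\
w^2+5184u&=(u^2-60)\Phi(u)+1600u^3+2880u^2-42816u+2400700,
\end{align*}
and
$$
(5u-9)(1600u^3+2880u^2-42816u+2400700)=8000\,\Phi(u)-411156u-366300.
$$
Let $u$ be a root of $\Phi$ and $a=1/(5u-9)$. Substituting $5u=9+1/a$ in these identities gives
$$
5aq^2=-\kappa a^2+(5U+9V-411156)a+V=-\kappa P(a).
$$
Hence $P(a)$ is a square in $\overline{\Q}[z]$ for four distinct non-zero values of $a$. \qed

\section{Some geometric results}\label{SecGeo}

From now on we work over $F$. Fix distinct points $a_i\in\Pro^1(F)$ indexed by a set $I$ with $N\ge3$ elements. Let $X_I\subset\Pro^{N-1}$ be the set of points $[x_i]$ for which there is a quadratic form $Q$ with $Q(a_i)=x_i^2$ for all $i$. These are the surfaces of \cite{Vojta} and \cite{Pasten}.

The set $X_I$ is defined by $N-3$ independent linear relations among the $x_i^2$. Every non-zero relation involves at least four indices, while at most two coordinates vanish at a point of $X_I$. By the Jacobian criterion, $X_I$ is a smooth complete intersection surface. If $H$ is its hyperplane class, then $H^2=2^{N-3}$ and the canonical class is $(N-6)H$.

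The group $G=G_I=\{\pm1\}^I/\{\pm1\}$ acts on $X_I$ by changing signs. The quotient map is $\pi:X_I\to\Pro^2$, $[x_i]\mapsto[Q]$, and it pulls back a line to $2H$. For $U\subset I$ let $\sigma_U$ change the signs indexed by $U$, and write $\sigma_i=\sigma_{\{i\}}$. At a fixed point of $\sigma_U$, either all the coordinates in $U$ vanish or all the others do. For $J\subset I$ with $|J|\ge3$, the projection $p_J:X_I\to X_J$ is the quotient by the kernel of $G_I\to G_J$.

\begin{definition}
An irreducible curve $Y\subset X_I$ is \emph{admissible} if $R(Q)$ does not vanish identically on its normalization $\tilde Y$. For such a curve we write $e=Y\cdot H$ for its degree, $g$ for the genus of $\tilde Y$, $S\subset G$ for its stabilizer, and $\delta$ for the degree of the plane curve $\pi(Y)$.
\end{definition}

In this section and the next, $Y$ is an admissible curve. Admissibility depends only on $\pi(Y)$, so the curves $Y_J=p_J(Y)$ are admissible too. By \eqref{key} no coordinate vanishes identically on $Y$, so a general point of $Y$ has trivial stabilizer in $G$. Hence
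\begin{equation}\label{delta}
|S|\,\delta=2e.
\end{equation}
For $|I\setminus U|\ge3$ let $S_U$ be the kernel of $S\to G_{I\setminus U}$, that is, the group of those $\sigma_V\in S$ with $V\subset U$. Then $Y_{I\setminus U}$ has normalization $\tilde Y/S_U$, degree $e/|S_U|$ and stabilizer $S/S_U$.

The first lemma is the degree inequality given by Vojta's differential (compare \cite[Section 7]{Pasten}).

\begin{lemma}\label{lower}
We have $4g-4\ge(N-8)e$.
\end{lemma}
\begin{proof}
Let $L$ be the pull-back of $\mathcal{O}(1)$ to $\tilde Y$. The coefficients of $Q$ are sections of $L^2$. Expressions such as $A\,dC-C\,dA$ are then sections of $L^4\otimes\Omega_{\tilde Y}$, so $R(Q)$ is a section of $L^8\otimes\Omega_{\tilde Y}^{\otimes2}$. By Lemma \ref{divides}, $R(Q)/\prod x_i$ is a non-zero regular section of $L^{8-N}\otimes\Omega_{\tilde Y}^{\otimes2}$. Take degrees.
\end{proof}

To bound the genus from above we forget as many coordinates as possible.

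\begin{lemma}\label{upper}
Suppose that $|S|<2^\nu$ and $3\le\nu\le|I\setminus U|$. Let $d=|S_U|$ and let $g'$ be the genus of $\tilde Y/S_U$. Then
$$
d(2g'-2)\le(\nu-6)e+\frac{e^2}{2^{\nu-3}d}.
$$
\end{lemma}
\begin{proof}
Fix $i_0\notin U$ and write $\epsilon_i$ for the $i$-th sign. The characters $\epsilon_{i_0}\epsilon_i$ with $i\notin U$ generate the dual of $S/S_U$, and at most $\nu-1$ of them suffice. So there is $J\subset I\setminus U$ with $|J|=\nu$ and $S_{I\setminus J}=S_U$. The curve $Y_J$ has degree $e/d$ and geometric genus $g'$. On $X_J$, adjunction gives $2g'-2\le(\nu-6)e/d+Y_J^2$, and the Hodge Index Theorem gives $Y_J^2\le(e/d)^2/2^{\nu-3}$.
\end{proof}

\begin{proposition}\label{even}
Let $m\ge2$. If $N=2m$ then $e\ge2^{m-2}$. If $N=2m+1$ then $e\ge3\cdot2^{m-3}$.
\end{proposition}
\begin{proof}
We may assume $e<2^{m-1}$, so that $|S|<2^m$ by \eqref{delta}. Lemma \ref{lower}, and Lemma \ref{upper} with $U=\emptyset$ and $\nu=m+1$, give
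$$
\frac{N-8}{2}\le\frac{2g-2}{e}\le m-5+\frac{e}{2^{m-2}}.
$$
That is, $e\ge2^{m-3}(N-2m+2)$.
\end{proof}

This already determines $M(g)$ up to one. The exact value requires a better bound when $N$ is odd.

\section{Curves on the surfaces with an odd number of coordinates}\label{SecOdd}

\subsection{Curves with trivial stabilizer}

The characters $\chi$ of $G$ are the products of an even number $w(\chi)$ of distinct signs $\epsilon_i$. For divisors $D,D'$ on $X_I$ define
$$
\langle D,D'\rangle_\chi=\sum_{\sigma\in G}\chi(\sigma)\,D\cdot\sigma D',
\qquad\text{and put}\qquad c_\chi=\langle Y,Y\rangle_\chi .
$$

\begin{lemma}\label{chars}
We have $c_1=4e^2$, and $c_\chi\le0$ for $\chi\ne1$. If $4\le N\le12$, then
$$
\sum_{w(\chi)=4}c_\chi\le12e^2-2^{N-3}(12-N)e.
$$
\end{lemma}
\begin{proof}
For $\chi\ne1$ the divisor $\sum_\sigma\chi(\sigma)\sigma Y$ is orthogonal to $H$ and has square $|G|c_\chi$. So $c_\chi\le0$ by the Hodge Index Theorem.

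Let $\ell\subset X_I$ be the line of points $[\lambda(a_i)]$, where $\lambda$ ranges over the binary linear forms. Along $\ell$ we have $Q=\lambda^2$, so no $\sigma\ell$ is admissible and the integers $n(\sigma)=Y\cdot\sigma\ell$ are non-negative. Put $n_\chi=\langle Y,\ell\rangle_\chi$.

If $\chi$ involves only indices in $J$, the projection formula shows that $\langle\cdot,\cdot\rangle_\chi$ can be computed on $X_J$ after pushing forward both divisors. For $|J|=3$ we have $X_J=\Pro^2$ and $|G_J|=4$. This gives $c_1=4e^2$, $n_1=4e$, and $n_\chi=0$ when $w(\chi)=2$. If $w(\chi)=4$ and $J$ is its set of indices, then $X_J$ is a smooth quadric, and $\sigma\in G_J$ exchanges its rulings exactly when $\chi(\sigma)=\det\sigma=-1$. If $(p_J)_*Y$ has type $(\alpha,\beta)$, we find $c_\chi=-4(\alpha-\beta)^2$ and $n_\chi=\pm4(\alpha-\beta)$. Hence $n_\chi^2=-4c_\chi$.

By orthogonality of characters, for each $\tau\in G$ we have
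$$
\sum_\chi\chi(\tau)n_\chi^2=|G|\sum_\sigma n(\sigma)n(\sigma\tau)\ge0.
$$
For $\tau=1$ this is at least $|G|\sum_\sigma n(\sigma)=2^{N+1}e$. Since $12-2w(\chi)=(12-N)+\sum_i\chi(\sigma_i)$, we conclude that
$$
2^{N+1}(12-N)e\le\sum_\chi\big(12-2w(\chi)\big)n_\chi^2\le192e^2-16\sum_{w(\chi)=4}c_\chi ,
$$
which is the last assertion.
\end{proof}

Let $s_j$ be the $j$-th elementary symmetric function of the signs. A \emph{test function} is a non-negative function on $G$ of the form $\phi=\sum_{j\text{ even}}b_js_j$ with all $b_j\ge0$. We write $\phi_0$ for its value at the identity and $\phi_1$ for its value at any $\sigma_i$.

\begin{lemma}\label{LP}
If $S$ is trivial and $\phi$ is a test function, then
\begin{equation}\label{LP1}
4b_0e^2+b_4\sum_{w(\chi)=4}c_\chi\ \ge\ \phi_0\big(2g-2-(N-6)e\big)+N\phi_1e .
\end{equation}
In particular,
\begin{equation}\label{LP2}
4b_0e\ge N\phi_1-(N/2-2)\phi_0 .
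\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{chars}, the left side of \eqref{LP1} is at least $\sum_\chi b_{w(\chi)}c_\chi=\sum_\sigma\phi(\sigma)\,Y\cdot\sigma Y$. Adjunction gives $Y^2\ge2g-2-(N-6)e$. For $\sigma\ne1$ the curves $Y$ and $\sigma Y$ are distinct, so $Y\cdot\sigma Y\ge0$.

It remains to see that $Y\cdot\sigma_iY\ge e$. Let $f$ be a local equation of $Y$ at a point where $x_i=0$. Then $\sigma_i^*f\equiv f$ modulo $x_i$, so the pull-back of $\sigma_i^*f$ to $\tilde Y$ is divisible by $x_i$. Summing over the $e$ zeros of $x_i$, counted with multiplicity, proves \eqref{LP1}. Inequality \eqref{LP2} follows from $c_\chi\le0$ and Lemma \ref{lower}.
\end{proof}

Let $E(N)$ be the least degree of an admissible curve with trivial stabilizer, over all choices of $N$ points $a_i$. Forgetting a coordinate shows that $E$ is non-decreasing.

\begin{lemma}\label{E}
We have $E(6)\ge3$, $E(8)\ge5$, and $E(2m+1)\ge\frac76\,2^{m-1}$ for all $m\ge4$.
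\end{lemma}
\begin{proof}
The functions in the following table are test functions. For the first six rows this follows from $s_1\equiv N \pmod 2$ and the identities
$$
s_1^2=N+2s_2,\qquad s_1^4=3N^2-2N+(12N-16)s_2+24s_4.
$$
For the last row it follows by expanding the square.
$$
\begin{array}{c|c|c|c|c|c}
N&\phi&b_0&\phi_0&\phi_1&\text{consequence of \eqref{LP2}}\\ \hline
6&s_1^2&6&36&16&4e\ge10\\
8&s_1^2&8&64&36&4e\ge20\\
9&(s_1^2-1)(s_1^2-9)&144&5760&1920&\\
11&(s_1^2-1)(s_1^2-9)&240&13440&5760&\\
13&(s_1^2-1)(s_1^2-9)&360&26880&13440&4e\ge448/3\\
15&(s_1^2-9)(s_1^2-25)&360&43200&23040&4e\ge300\\
17&(s_3+4s_1)^2&952&748^2&500^2&4e\ge644
\end{array}
$$
For odd $N$ we must show $4e\ge\frac76\,2^{(N+1)/2}$. So the table settles $N=6,8,13,15,17$.

For $N=9$ and $N=11$ we have $b_4=24$, and \eqref{LP1} together with Lemma \ref{chars} gives, respectively,
$$
3e^2-16e\ge40(g-1),\qquad 13e^2-24e\ge280(g-1).
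$$
By Lemma \ref{lower}, $g-1\ge\lceil e/4\rceil$ in the first case and $g-1\ge\lceil3e/4\rceil$ in the second. This forces $e\ge10$ and $e\ge19$ respectively, which is enough.

For $N\ge19$ take $\phi=s_j^2$. Then $b_0=\binom Nj$, $\phi_0=\binom Nj^2$ and $\phi_1=(1-2j/N)^2\phi_0$, so \eqref{LP2} reads
$$
4e\ge\binom Nj\theta(N,j),\qquad\text{where}\quad\theta(N,j)=\frac N2+2-4j+\frac{4j^2}N .
$$
For $(N,j)=(19,3),(21,3),(23,3),(25,4)$ this bound equals $1351.5$, $2945$, $5428.5$, $13409$. Each of these exceeds $\frac76\,2^{(N+1)/2}$.

It suffices to check that the step $(N,j)\mapsto(N+8,j+1)$ multiplies the bound by at least $16$. This step preserves the conditions $j\ge3$ and $N\ge6j$. It does not decrease $\theta$, because $(2j+1)N\ge8j^2$. By Vandermonde's identity it multiplies $\binom Nj$ by at least
$$
\frac{N-j}{j+1}+8+\frac{28j}{N-j+1}\ \ge\ 8+2\sqrt{28\cdot\tfrac34\cdot\tfrac{15}{16}}\ >\ 16,
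$$
as required.
\end{proof}

\subsection{Arbitrary stabilizers}

\begin{proposition}\label{odd}
If $N=2m+1$ with $m\ge4$, and $\delta\ge2$, then $e\ge\frac76\,2^{m-1}$.
\end{proposition}
\begin{proof}
Assume $e<\frac76\,2^{m-1}$. By \eqref{delta}, $|S|\le e<2^m$.

The sets $V\subset I$ with $\sigma_V\in S$ are closed under complement and symmetric difference. Call the minimal non-empty ones \emph{circuits}. Every such $V$ is a disjoint union of circuits, and either $V$ or its complement has at most $m$ elements. So $S$ is generated by the $\sigma_V$ with $V$ a circuit of size at most $m$. We obtain a contradiction in each of four cases.

\medskip\noindent\emph{Case 1: there is a circuit $U$ with $3\le|U|\le m$.} Then $S_U$ has order $2$ and acts without fixed points. The Hurwitz formula and Lemma \ref{upper} with $\nu=m+1$ give
\begin{equation}\label{gain}
2g-2\le(m-5)e+e^2/2^{m-1}.
\end{equation}
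By Lemma \ref{lower} the left side is at least $(m-\frac72)e$. Hence $e\ge\frac32\,2^{m-1}$.

\medskip\noindent\emph{Case 2: for some set $U=\{i,j,k,l\}$ of four indices, $S_U$ is generated by $\sigma_i\sigma_j$ and $\sigma_k\sigma_l$.} Each ramification point of $\tilde Y\to\tilde Y/S_U$ has index $2$ and satisfies $x_i=x_j=0$ or $x_k=x_l=0$. These conditions define two points of $\Pro^2$. The equation of the line joining them is a linear combination of $x_i^2,x_j^2$, and also of $x_k^2,x_l^2$. Since $\delta\ge2$, this line pulls back to a divisor of degree $2e$ on $\tilde Y$, with multiplicity at least $2$ at each ramification point. So there are at most $e$ ramification points. The Hurwitz formula and Lemma \ref{upper} with $\nu=m$ give \eqref{gain} again.

\medskip\noindent\emph{Case 3: for some set $U$ of four indices, $|S_U|\ge8$.} Proposition \ref{even} applied to $Y_{I\setminus U}$ gives $e\ge8\cdot3\cdot2^{m-5}=\frac32\,2^{m-1}$.

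\medskip\noindent\emph{Case 4: none of the above holds.} Let $T$ be the union of the circuits of size at most two. Two disjoint circuits of size two would put us in Case 2 or Case 3. If $\{i,j\}$ and $\{i,k\}$ are distinct circuits of size two, so is $\{j,k\}$. Hence the circuits of size two, if there are any, consist of a single pair or of the three pairs in a triple. They are disjoint from the circuits of size one. If $|T|\ge4$, we could add circuits of size one to their union until we reach a set $U$ as in Case 3. Therefore $|T|\le3$.

As Case 1 does not hold, $S=S_T$. So $Y_{I\setminus T}$ has trivial stabilizer and
$$
e\ge|S|\cdot E(N-|T|).
$$
We now apply Lemma \ref{E}. If $|S|=1$ then $T=\emptyset$ and we have a contradiction. If $|S|\ge4$ then $e\ge4E(2m-2)$. This is at least $12$ for $m=4$, at least $20$ for $m=5$, and at least $4E(2m-3)\ge\frac76\,2^{m-1}$ for $m\ge6$, a contradiction each time. If $|S|=2$ then $|T|\le2$, and $e\ge2E(2m-1)$ is a contradiction for $m\ge5$. For $m=4$ and $|T|=1$ we get $e\ge2E(8)\ge10$, again a contradiction.

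There remains the case $m=4$, $S=\{1,\sigma_i\sigma_j\}$, $T=\{i,j\}$. The curve $Y_{I\setminus T}$ has seven coordinates, degree $e'=e/2\le4$ and some genus $g'$. The test function $s_1^2-1$ has $(b_0,\phi_0,\phi_1)=(6,48,24)$. So \eqref{LP1} and Lemma \ref{lower} give
$$
e'^2-5e'\ge4(g'-1)\ge-e'.
$$
Thus $e'=4$, $g'=0$ and $e=8$. By Lemma \ref{lower} we have $g\ge3$, so the double cover $\tilde Y\to\tilde Y/S$ has $2g+2\ge8$ ramification points. All of them are zeros of both $x_i$ and $x_j$, which therefore have the same divisor on $\tilde Y$. Then $Q(a_i)/Q(a_j)$ is constant on $Y$, contrary to $\delta\ge2$.
\end{proof}

\section{Proof of Theorem \ref{RepFun} (Function Fields)}\label{SecFun}

For distinct $b_1,\dots,b_{m-1}\in F$ consider the field
$$
K_m=F\big(t,\sqrt{t-b_1},\dots,\sqrt{t-b_{m-1}}\big).
$$
It has degree $2^{m-1}$ over $F(t)$. It is ramified exactly above the $b_j$ and $\infty$, with index $2$. By the Hurwitz formula its genus is $g_m$.

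\medskip\noindent\emph{Lower bounds.} Theorem \ref{Sharp} gives $M(0)\ge7$. For $m\ge4$ choose all $b_j\ne\pm2$ and let $P=X^2-tX+1$, which is non-trivial. Then $P(0)=1$, and $P(a)=-a(t-b_j)$ for both solutions $a$ of $a+a^{-1}=b_j$. So $P$ takes square values in $K_m$ at $2m-1$ constants. Hence $M(g)\ge2m$ for $g\ge g_m$.

\medskip\noindent\emph{Upper bounds.} Let $K$ be a function field of genus $g_K$, and let $P\in K[X]$ be non-trivial with $P(a_i)=f_i^2$ for $n\ge7$ distinct constants $a_i$. We use freely that a subfield of $K$ of transcendence degree one over $F$ has genus at most $g_K$. It is enough to prove the following statements, where $m\ge4$.
\begin{enumerate}
\item[(a)] If $n=2m-1$, then $g_K\ge g_m$.
\item[(b)] If $n=2m$, then $g_K\ge4$ for $m=4$, $g_K\ge16$ for $m=5$, and $g_K\ge g_{m+1}$ for $m\ge6$.
\end{enumerate}
Indeed, (a) gives $M(0)\le7$, $M(4)\le9$ and $M(16)\le11$, while (b) gives all the other upper bounds.

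Suppose first that $R(P)=0$, so $P=(X-c)(X-y)$ as in Lemma \ref{degenerate}. Then $y-a_i$ is a square for at least $n-1$ indices, and $K$ contains a field of type $K_n$. Hence $g_K\ge g_n$, which is more than we need.

Otherwise put $a_0=\infty$, $I=\{0,\dots,n\}$ and $N=n+1$. The image of $[1:f_1:\cdots:f_n]$ is an admissible curve $Y\subset X_I$, and Lemma \ref{lower} gives
\begin{equation}\label{final}
g_K-1\ge(N-8)e/4 .
\end{equation}
If $N=2m$, then $e\ge2^{m-2}$ by Proposition \ref{even}, and (a) follows.

Let $N=2m+1$ and suppose $\delta=1$. The $Q(a_i)$ are non-zero linear forms on the line $\pi(Y)$, and no three of them share a zero. So they have at least $m+1$ distinct zeros in all. Their ratios are squares in $K$. Choosing a coordinate $t$ on the line with a pole at one of these zeros, we see that $K$ contains a field of type $K_{m+1}$. Hence $g_K\ge g_{m+1}$.

Finally let $N=2m+1$ and $\delta\ge2$, and apply Proposition \ref{odd}. For $m=4,5,6$ it gives $e\ge10,19,38$, so \eqref{final} gives $g_K\ge4,16,49$ respectively. For $m\ge7$ we get
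$$
g_K-1\ge\tfrac76(2m-7)2^{m-3}\ge(2m-6)2^{m-3}=g_{m+1}-1 .
$$
This proves (b), and Theorem \ref{RepFun} follows. \qed

\end{document}
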